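# The $L_p$-sine Blaschke–Santaló inequality with optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li, Xi and Ye proved that, for $1\le p\le\infty$, centred balls maximize the volume of the polar $L_p$-sine centroid body among star bodies of given volume in $\mathbb R^n$. Volume is the $n$-th moment of the radial function. We show that balls maximize even the moment of order $n(n-1)$, and that every higher moment is unbounded. For $n\ge3$ we also obtain a stability estimate with a constant independent of $n$ and $p$. The underlying result is a sharp Hardy–Littlewood–Sobolev inequality, and its reverse, on real projective space. It holds at the critical exponent for every nonzero $p>1-n$.

## 1. Introduction

Integrals over spheres and Grassmannians are taken with respect to the invariant probability measures, and $\|f\|_r=(\int f^r)^{1/r}$ for $r\neq0$. A star body $K\subset\mathbb R^n$ has a positive continuous radial function $\rho_K$. Its volume is $|K|=\omega_n\|\rho_K\|_n^n$, where $\omega_n$ is the volume of the unit ball. We write $K^*$ for the centred ball of the same volume.

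Let $[x,y]=(|x|^2|y|^2-(x\cdot y)^2)^{1/2}$. For $u\in S^{n-1}$, the constant $c_p=\int_{S^{n-1}}[u,v]^p\,dv$ is finite exactly when $p>1-n$. For such $p$ put
$$S_pf(u)=\frac1{c_p}\int_{S^{n-1}}[u,v]^pf(v)\,dv,\qquad B_p(f,g)=\int_{S^{n-1}}g\,S_pf .$$
For $p\ne0$, the polar $L_p$-sine centroid body is defined by
$$\rho_{\Lambda_p^\circ K}^{-p}=S_p(\rho_K^{n+p})\big/\|\rho_K\|_n^n. \tag{1}$$
For $p=\infty$ it is the sine polar body $\Lambda^\circ_\infty K=K^\diamond=\{x:[x,y]\le1\text{ for all }y\in K\}$.

### Previous results

The main theorem of Huang, Li, Xi and Ye [11] is
$$|K|\,|\Lambda_p^\circ K|\le\omega_n^2\qquad(1\le p\le\infty).\tag{2}$$
For finite $p$ its analytic form is
$$B_p(f,g)\ge\|f\|_{\frac n{n+p}}\|g\|_{\frac n{n+p}}.\tag{3}$$
As noted in [11], this also follows from Dann, Paouris and Pivovarov [6, Corollary 4.2]. Recently, Langharst, Malliaris and Roysdon [12] proved a functional version of the case $p=\infty$. These results all concern Lebesgue measure, that is, the radial exponent $n$. I know of no earlier version of (2) or (3) with a larger exponent.

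### New results

Let $n\ge3$. Define $A=A(n,p)$ by $A=n(n-1)$ if $-1<p\le\infty$, and by
$$\frac1A=\max\Big\{\frac1{n(n-1)},\ \frac{m-n-p}{|p|\,m(m-1)}\Big\},\qquad m=\lceil n+p\rceil,$$
if $1-n<p\le-1$. We check in Section 5 that
$$A>2(n-1)\ \text{ always},\qquad A=n(n-1)\ \text{ whenever }p\ge\sqrt n-n.\tag{4}$$

**Theorem 1.** *Let $n\ge3$ and $1-n<p<\infty$, $p\ne0$. Let $0<\alpha,\beta\le A$ satisfy*
$$\frac1\alpha+\frac1\beta=\frac1{n-1}.\tag{5}$$
*Then all nonnegative $f,g\in L^1(S^{n-1})$ satisfy*
$$\begin{aligned}B_p(f,g)&\ge\|f\|_{\frac\alpha{\alpha+p}}\|g\|_{\frac\beta{\beta+p}}&&\text{if }p>0,\\ B_p(f,g)&\le\|f\|_{\frac\alpha{\alpha+p}}\|g\|_{\frac\beta{\beta+p}}&&\text{if }p<0.\end{aligned}\tag{6}$$
*Constants give equality. If $p>0$ or $\max(\alpha,\beta)<A$, they are the only extremizers with finite nonzero norms.*

*The relation (5) is optimal. If $\alpha,\beta>\max(0,-p)$ and $\frac1\alpha+\frac1\beta<\frac1{n-1}$, then (6) fails even up to a multiplicative constant.*

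In particular, $\alpha=\beta=2(n-1)$ is allowed for every $p$, whereas (3) has $\alpha=\beta=n$. Since $[u,v]$ is the chordal distance on $\mathbb{RP}^{n-1}$, this case is the projective counterpart of Lieb's sharp inequality on the sphere [13] and of its reverse form [7].

For the geometric statements, let $\mu_K=\rho_K^n/\|\rho_K\|_n^n$. Its Rényi divergences from the uniform density are
$$D_t(K)=\frac1{t-1}\log\int\mu_K^t,\qquad D_1(K)=\int\mu_K\log\mu_K .$$
They are nonnegative and nondecreasing in $t>0$, and they vanish only for centred balls.

**Theorem 2.** *Let $n\ge3$ and $1-n<p\le\infty$, $p\neq0$, and let $K$ be a star body.*

**(a)** *If $p\ge\sqrt n-n$, then*
$$|K|\,\Big(\int_{S^{n-1}}\rho_{\Lambda_p^\circ K}^{\,n(n-1)}\Big)^{\frac1{n-1}}\le\omega_n .$$
*For $p>0$, equality holds exactly for centred balls. For every $r>n(n-1)$, the product $\|\rho_K\|_n\|\rho_{\Lambda_p^\circ K}\|_r$ is unbounded, even on ellipsoids.*

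**(b)** *If $\alpha,\beta\ge n$ satisfy (5), then $\|\rho_K\|_\alpha\|\rho_{K^\diamond}\|_\beta\le1$, with equality exactly for centred balls. In particular,*
$$\int_{S^{n-1}}\rho_K^{2n-2}\int_{S^{n-1}}\rho_{K^\diamond}^{2n-2}\le1 .$$
*If $\alpha,\beta>0$ and $\frac1\alpha+\frac1\beta<\frac1{n-1}$, the product of norms is unbounded.*

**(c)** *Put $t=\frac{A(n+p)}{n(A+p)}$, with $t=n-1$ if $p=\infty$. Then*
$$|K|\,|\Lambda_p^\circ K|\le\omega_n^2\exp\big(-(1-\tfrac nA)D_t(K)\big).\tag{7}$$
*In particular, for $0<p\le\infty$,*
$$\frac{|K|\,|\Lambda_p^\circ K|}{\omega_n^2}\le\exp\Big(-\frac{n-2}{n-1}D_1(K)\Big)\le\exp\Big(-\frac14\,\frac{|K\triangle K^*|^2}{|K|^2}\Big).\tag{8}$$
*The coefficient $\frac{n-2}{n-1}$ is optimal for each such $n$ and $p$.*

Each of (a) and (c) strictly strengthens (2) for all $n\ge3$ and $1\le p\le\infty$. No such gain is possible for $n=2$, where all centred ellipses are extremal.

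**Method.** For $p>0$ we average the cosine transform over great subspheres and use Jensen's inequality, as in [10] and [11, Section 3]. The gain comes from inserting Busemann's intersection inequality. For $-1<p<0$, the required cosine inequality is proved in [1] only when $n/|p|$ is an integer, so we compare with a determinant functional instead. Smaller $p$ are reached by slicing. For negative integers $p$, inequality (6) is a routine consequence of (R) below, and I claim no novelty for those values.

## 2. Quoted results

We use the Blaschke–Santaló inequality $\|\rho_C\|_n\|\rho_{C^\circ}\|_n\le1$ for origin-symmetric convex bodies $C$, and the following three results.

**(C) The cosine inequality.** For $p>0$, let $C_pf(u)$ be the multiple of $\int|u\cdot v|^pf(v)\,dv$ normalized by $C_p1=1$. For nonzero $f\ge0$ in $L^1$,
$$\|C_pf\|_{-n/p}\ge\|f\|_{n/(n+p)}.$$
For positive continuous $f=\rho_K^{n+p}$, this is due to Lutwak and Zhang [14] when $p\ge1$. When $0<p<1$ it is due to Adamczak, Paouris, Pivovarov and Simanjuntak [1, Theorem 2.1]. The general case follows by approximation in $L^1$, under which the transforms converge uniformly to the positive continuous function $C_pf$.

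**(R) The Busemann–Straus–Grinberg inequality** [4, 9]. Let $1\le m\le n-1$. For an $m$-dimensional subspace $F$, let $R_mG(F)$ be the mean of $G\ge0$ over $S^{n-1}\cap F$. Then
$$\|R_mG\|_n\le\|G\|_{n/m}.$$
This is the section inequality for the star-shaped set with radial function $G^{1/m}$. It holds for bounded Borel sets [8], and hence in general by monotone convergence. The case $m=n-1$ is Busemann's intersection inequality.

**(D) The determinant inequality.** Let $0<\lambda<1$ and $\Delta_n=\int_{(S^{n-1})^n}|\det(u_1,\dots,u_n)|^{-\lambda}$, which is finite. For $f_i\ge0$,
$$\int_{(S^{n-1})^n}|\det(u_1,\dots,u_n)|^{-\lambda}\prod_{i=1}^nf_i(u_i)\le\Delta_n\prod_{i=1}^n\|f_i\|_{n/(n-\lambda)}.$$
With $f_i=\rho_{K_i}^{n-\lambda}$, this says that $\int_{K_1\times\dots\times K_n}|\det|^{-\lambda}$ does not decrease when the measurable sets $K_i$ are replaced by centred balls of the same volumes. It is a standard case of Christ's form [5] of the Brascamp–Lieb–Luttinger inequality [3]; see also [15, Section 3]. That theorem gives this rearrangement inequality for nonnegative kernels $\Phi$ such that
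$$(t_1,\dots,t_n)\mapsto\Phi(y_1+t_1e,\dots,y_n+t_ne)$$
is even and quasi-concave for every unit vector $e$ and all $y_i\in e^\perp$. The kernels $\Phi=\mathbf 1_{\{|\det|\le s\}}$ qualify, because the determinant is a linear form in $(t_i)$. The kernel $|\det|^{-\lambda}$ is a positive mixture of them.

Throughout the proofs, $d=n-1$.

## 3. The endpoint estimate for $p>0$

**Proposition 3.** *Let $n\ge3$ and $p>0$. For nonzero $f\ge0$ in $L^1$,*
$$\|S_pf\|_{-nd/p}\ge\|f\|_{n/(n+p)},$$
*with equality only if $f$ is constant almost everywhere.*

*Proof.* Write $RG(u)=R_dG(u^\perp)$. The mean of $|w\cdot v|^p$ over $w\in S^{n-1}\cap u^\perp$ is a constant multiple of $|P_{u^\perp}v|^p=[u,v]^p$. All three operators $S_p$, $R$ and $C_p$ fix constants, so $S_p=RC_p$.

Put $G=(C_pf)^{-d/p}$, a positive continuous function. By Jensen's inequality,
$$S_pf=R(G^{-p/d})\ge(RG)^{-p/d}.\tag{9}$$
Therefore (R) gives
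$$\int(S_pf)^{-nd/p}\le\int(RG)^n\le\Big(\int G^{n/d}\Big)^d=\Big(\int(C_pf)^{-n/p}\Big)^d .$$
Thus $\|S_pf\|_{-nd/p}\ge\|C_pf\|_{-n/p}$, and (C) proves the inequality.

Suppose equality holds. By continuity, (9) is then an equality everywhere, so $G$ is constant on every $S^{n-1}\cap u^\perp$. Since $n\ge3$, any two points lie on such a subsphere. Hence $C_pf$ is constant, equal to its mean $\|f\|_1$, and so is $S_pf$. It follows that $\|f\|_1=\|f\|_{n/(n+p)}$, so $f$ is constant. ∎

## 4. The endpoint estimate for $-1<p<0$

We first show that the uniform measure minimizes a singular determinant energy. The principle of deducing convexity of a multivariate energy from positive definiteness in two of its variables appears in [2].

**Lemma 4.** *Let $k\ge1$ and $0<\lambda<1$. For measurable $w\ge0$ on $S^{k-1}$,*
$$\mathcal E(w):=\int_{(S^{k-1})^k}|\det(\xi_1,\dots,\xi_k)|^{-\lambda}\prod_{i=1}^kw(\xi_i)\ \ge\ \Delta_k\Big(\int w\Big)^k .$$

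*Proof.* For $k=1$ this is an identity, so let $k\ge2$. By monotone convergence and homogeneity, we may assume that $w$ is bounded and $\int w=1$.

Put $\eta=w-1$, and consider the polynomial $P(s)=\mathcal E(1+s\eta)$. By rotation invariance, the integral of $|\det|^{-\lambda}$ over all variables but one is constant. Hence $P'(0)=k\Delta_k\int\eta=0$. Since $P(0)=\Delta_k$, it suffices to show that
$$P''(s)=k(k-1)\int|\det(\xi_1,\dots,\xi_k)|^{-\lambda}\,\eta(\xi_1)\eta(\xi_2)\prod_{i\ge3}\big(1+s\eta(\xi_i)\big)$$
is nonnegative on $[0,1]$. The last product is nonnegative there. So it is enough to treat the integral over $\xi_1,\xi_2$ for fixed linearly independent $\xi_3,\dots,\xi_k$.

Identify the orthogonal complement of these fixed vectors with $\mathbb C$, and write the projection of $\xi\in S^{k-1}$ onto it as $re^{i\vartheta}$. Then $|\det|$ is a positive constant times $r_1r_2\,|1-e^{2i(\vartheta_1-\vartheta_2)}|$.

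For uniform $\xi$, the angle $\vartheta$ is uniform and independent of $r$, and $r^{-\lambda}$ is integrable. Hence $\varphi(\vartheta)=\mathbb E[r^{-\lambda}\eta(\xi)\mid\vartheta]$ is bounded. The integral over $\xi_1,\xi_2$ is a positive multiple of
$$\int_0^{2\pi}\!\!\int_0^{2\pi}|1-e^{2i(\vartheta_1-\vartheta_2)}|^{-\lambda}\varphi(\vartheta_1)\varphi(\vartheta_2)\,d\vartheta_1d\vartheta_2.\tag{10}$$

The Taylor coefficients $a_j$ of $(1-z)^{-\lambda/2}$ are positive. So for $0<\varrho<1$, the function
$$|1-\varrho z|^{-\lambda}=\Big|\sum_ja_j\varrho^jz^j\Big|^2\qquad(|z|=1)$$
has nonnegative Fourier coefficients and defines a positive semidefinite kernel. Moreover, $|1-\varrho z|^2\ge\varrho|1-z|^2$. Letting $\varrho\uparrow1$, dominated convergence shows that (10) is nonnegative. ∎

**Proposition 5.** *Let $n\ge2$ and $0<\lambda<1$. For $f\ge0$,*
$$\|S_{-\lambda}f\|_{nd/\lambda}\le\|f\|_{n/(n-\lambda)}.$$

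*Proof.* Define
$$Q(u)=\frac1{\Delta_n}\int_{(S^{n-1})^d}|\det(u,v_1,\dots,v_d)|^{-\lambda}\prod_{i=1}^df(v_i).$$
By (D) and duality, $\|Q\|_{n/\lambda}\le\|f\|_{n/(n-\lambda)}^d$. It therefore suffices to prove the pointwise bound $(S_{-\lambda}f)^d\le Q$.

Fix $u$, and write $v=\cos\theta\,u+\sin\theta\,\xi$ with $\theta\in[0,\pi]$ and $\xi\in S^{n-1}\cap u^\perp$. For uniform $v$, the vector $\xi$ is uniform and independent of $\theta$. Put
$$w(\xi)=c_{-\lambda}^{-1}\,\mathbb E_\theta\big[(\sin\theta)^{-\lambda}f(\cos\theta\,u+\sin\theta\,\xi)\big],$$
so that $\int w=S_{-\lambda}f(u)$. Since
$$|\det(u,v_1,\dots,v_d)|=|\det{}_{u^\perp}(\xi_1,\dots,\xi_d)|\prod_{i=1}^d\sin\theta_i,$$
we have $Q(u)=c_{-\lambda}^d\,\mathcal E(w)/\Delta_n$. Taking $f=1$ shows that $\Delta_n=c_{-\lambda}^d\Delta_d$. Lemma 4 in $u^\perp$ now gives $Q(u)\ge(S_{-\lambda}f(u))^d$. ∎

## 5. The endpoint estimate for $1-n<p\le-1$

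We need an interpolated form of (R).

**Lemma 6.** *If $\frac1n\le\tau\le1$ and $\gamma=\frac{m-1}{n-1}+\frac{n-m}{n-1}\tau$, then $\|R_mG\|_{1/\tau}\le\|G\|_{1/\gamma}$ for $G\geq 0$.*

*Proof.* Write $\tau=1-\theta+\theta/n$ with $\theta\in[0,1]$. Then $\gamma=1-\theta+\theta m/n$. With $H=G^{1/\gamma}$, Hölder's inequality gives $R_mG\le(R_mH)^{1-\theta}(R_m(H^{m/n}))^\theta$. By Hölder's inequality again and (R),
$$\|R_mG\|_{1/\tau}\le\|R_mH\|_1^{1-\theta}\,\|R_m(H^{m/n})\|_n^\theta\le\Big(\int H\Big)^\gamma.\qquad∎$$

From now on, $A'$ is defined by $\frac1A+\frac1{A'}=\frac1d$. Thus $A'\ge n$, with equality when $A=nd$.

**Proposition 7.** *If $1-n<p\le-1$, then (6) holds for $(\alpha,\beta)=(A',A)$.*

*Proof.* Put
$$\lambda=-p,\qquad\kappa=n+p,\qquad m=\lceil\kappa\rceil,\qquad\delta=m-\kappa.$$
Then $\kappa>1$, $2\le m\le n-1$ and $0\le\delta<1$. Let $B^F_{-\delta}$ be the normalized form $B_{-\delta}$ on the unit sphere of an $m$-dimensional subspace $F$. We have the Blaschke–Petkantschin identity
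$$B_p(f,g)=\int_{G(n,m)}B^F_{-\delta}(f,g)\,dF.\tag{11}$$
Indeed, each side integrates $f(u)g(v)$ against an $O(n)$-invariant probability measure on pairs $(u,v)$. Such a measure is determined by the law of the angle between $u$ and $v$. On both sides that law has density proportional to $\sin^{\kappa-2}\theta$.

Put
$$x=\frac\delta{m(m-1)},\quad z=\frac\kappa{nm},\quad y=\max(x,z),\quad a=\frac m\kappa,\quad b=\frac1{1-x}.$$
Proposition 5 in $F$ and Hölder's inequality give
$$B^F_{-\delta}(f,g)\le\big(R_m(f^a)(F)\big)^{1/a}\big(R_m(g^b)(F)\big)^{1/b}.$$
(For $\delta=0$ this is an identity.) Insert this in (11), and apply Hölder's inequality with exponents $1/y$ and $1/(1-y)$:
$$B_p(f,g)\le\|R_m(f^a)\|_{1/(ay)}^{1/a}\ \|R_m(g^b)\|_{1/(b(1-y))}^{1/b}.$$

Since $az=1/n$ and $ax=\delta/(\kappa(m-1))<1$, we have $ay\in[1/n,1]$. Since $x\le y\le1/2$, we have $b(1-y)\in[1/2,1]$. So Lemma 6 applies to both factors. It yields $B_p(f,g)\le\|f\|_q\|g\|_r$, where
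$$\frac1q=\frac{(m-1)/a+(n-m)y}{d},\qquad\frac1r=1-\frac{(m-1)x+(n-m)y}{d}.$$

It remains to identify these exponents. Direct substitution gives
$$\frac{(m-1)x+(n-m)z}{d}=\frac\lambda{nd}.\tag{12}$$
Therefore $1-\frac1r=\max\{x,\frac\lambda{nd}\}=\frac\lambda A$. Also $\frac1a+\frac1b=2-\frac\delta{m-1}$, so
$$\frac1q+\frac1r=\frac{2(m-1)-\delta+n-m}{d}=2-\frac\lambda d .$$
Hence $1-\frac1q=\frac\lambda{A'}$, as required. ∎

*Proof of (4).* We may assume $p\le-1$ and $\delta>0$. Then $\lambda/\delta=1+(n-m)/\delta>n-m+1$, so
$$\frac{\lambda\,m(m-1)}\delta>(n-m+1)m\ge2(n-1).$$
Together with $nd>2d$, this proves $A>2d$.

By (12), $A=nd$ if and only if $x\le z$, which is equivalent to $\delta(n-\kappa)\le\kappa(\kappa-1)$. Since $\delta<1$, this holds whenever $\kappa^2\ge n$. ∎

## 6. Proof of Theorem 1

Inequality (6) holds for $(\alpha,\beta)=(A',A)$ in every case:

- for $p>0$, by Proposition 3 and the reverse Hölder inequality;
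- for $-1<p<0$, by Proposition 5 and Hölder's inequality;
- for $p\le-1$, by Proposition 7.

Since $B_p$ is symmetric, it also holds for $(A,A')$. For any admissible pair $(\alpha,\beta)$ there is $\theta\in[0,1]$ such that
$$\frac1\alpha=\frac{1-\theta}{A'}+\frac\theta A,\qquad\frac1\beta=\frac{1-\theta}A+\frac\theta{A'} .$$
Write $q(\alpha)=\alpha/(\alpha+p)$, and note that $1/q(\alpha)$ is affine in $1/\alpha$. We may assume that the norms in (6) are finite and nonzero.

**The case $p>0$.** The two endpoint inequalities and Hölder's inequality give
$$B_p(f,g)\ge\big(\|f\|_{q(A')}\|g\|_{q(A)}\big)^{1-\theta}\big(\|f\|_{q(A)}\|g\|_{q(A')}\big)^\theta\ge\|f\|_{q(\alpha)}\|g\|_{q(\beta)}.$$
Equality forces equality at one endpoint at least, say at $(A',A)=(n,nd)$. Then $f$ is constant by Proposition 3. The endpoint equality now reads $\|g\|_1=\|g\|_{q(nd)}$, so $g$ is constant too.

**The case $p<0$.** Normalize so that $f=\mu^{1+p/\alpha}$ and $g=\nu^{1+p/\beta}$ for probability densities $\mu,\nu$. Hölder's inequality for the measure $c_p^{-1}[u,v]^p\,du\,dv$ gives
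$$B_p(f,g)\le B_p\big(\mu^{1+p/A'},\nu^{1+p/A}\big)^{1-\theta}B_p\big(\mu^{1+p/A},\nu^{1+p/A'}\big)^\theta\le1.\tag{13}$$

Suppose that $0<\theta<1$ and $B_p(f,g)=1$. By duality, the inequality just proved gives $\|S_pf\|_{\beta/|p|}\le1$. Equality in Hölder's inequality then forces $\nu=(S_pf)^{\beta/|p|}>0$ almost everywhere. Likewise $\mu>0$ almost everywhere.

Equality in (13) forces the integrands of the two middle forms to agree almost everywhere. Since $A\ne A'$, this means $\mu(u)=\nu(v)$ for almost all $(u,v)$. Hence both densities are constant.

**Optimality of (5).** Let $f=g$ be the indicator function of a cap of radius $\varepsilon$. The right side of (6) has order $\varepsilon^{2d+pd(1/\alpha+1/\beta)}$. Since $[u,v]\le2\varepsilon$ on the cap, the left side is at most $C\varepsilon^{2d+p}$ if $p>0$, and at least $c\,\varepsilon^{2d+p}$ if $p<0$. If $d(1/\alpha+1/\beta)<1$, letting $\varepsilon\to0$ contradicts (6) with any constant. ∎

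## 7. Proof of Theorem 2

All the statements are invariant under dilations, so assume $\|\rho_K\|_n=1$.

**The inequality in (a) for finite $p$.** Take $f=\rho_K^{n+p}$. Then $\|f\|_{n/(n+p)}=1$, and $S_pf=\rho_{\Lambda_p^\circ K}^{-p}$ by (1). For $p>0$, Proposition 3 gives $\|\rho_{\Lambda_p^\circ K}\|_{nd}\le1$, together with the equality case. For $p<0$ we have $A=nd$ by (4). The dual form of (6) then gives $\|S_pf\|_{nd/|p|}\le1$, which is the same conclusion.

**The inequality in (b), and (a) for $p=\infty$.** Let $C=\operatorname{conv}(K\cup-K)$, with support function $h_C=1/\rho_{C^\circ}$. Then
$$\frac1{\rho_{K^\diamond}(u)}=\max_{y\in K}|P_{u^\perp}y|=\max_{w\in S^{n-1}\cap u^\perp}h_C(w).$$
So $\rho_{K^\diamond}(u)$ is the minimum of $\rho_{C^\circ}$ on $S^{n-1}\cap u^\perp$, and $\rho_{K^\diamond}^d\le R(\rho_{C^\circ}^d)$. By (R) and the Blaschke–Santaló inequality,
$$\|\rho_{K^\diamond}\|_{nd}\le\|\rho_{C^\circ}\|_n\le\|\rho_C\|_n^{-1}\le\|\rho_K\|_n^{-1}.\tag{14}$$
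Equality throughout forces $\rho_{C^\circ}$ to be constant on every great subsphere and $K=C$. Thus $K$ is then a centred ball.

Apply (14) to the convex body $K^\diamond$, and use $K\subset K^{\diamond\diamond}$. This gives
$$\|\rho_K\|_{nd}\,\|\rho_{K^\diamond}\|_n\le1.\tag{15}$$
Equality here forces $K^\diamond$ to be a centred ball and $K=K^{\diamond\diamond}$, so again $K$ is a centred ball.

A weighted geometric mean of (14) and (15), followed by Hölder's inequality, proves the inequality in (b). Equality in (b) requires equality in at least one of (14) and (15). Conversely, centred balls give equality.

**The inequalities in (c).** For $p=\infty$, inequality (7) is (15).

For finite $p$, take $f=\mu_K^{(n+p)/n}$. Apply (6) with $(\alpha,\beta)=(A,A')$ and $g=\rho_{\Lambda_p^\circ K}^{A'+p}$. Then $B_p(f,g)=\int\rho_{\Lambda_p^\circ K}^{A'}$, and for either sign of $p$ we obtain
$$\|\rho_{\Lambda_p^\circ K}\|_n\le\|\rho_{\Lambda_p^\circ K}\|_{A'}\le\|f\|_{q(A)}^{-1/p}=\Big(\int\mu_K^t\Big)^{-\frac{A+p}{Ap}}.$$
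Since $t-1=\frac{p(A-n)}{n(A+p)}$, the $n$-th power of this is (7).

For $p>0$ we have $t>1$ and $1-\frac nA=\frac{n-2}{n-1}\ge\frac12$. Monotonicity of $D_t$ and Pinsker's inequality give
$$D_t(K)\ge D_1(K)\ge\tfrac12\Big(\int|\mu_K-1|\Big)^2=\frac{|K\triangle K^*|^2}{2|K|^2}.$$
This proves (8).

**Optimality.** For $s\ge1$, let $T=\operatorname{diag}(s,1,\dots,1)$, and let $E_s$ be the image of the unit ball under $T$. The operator norm of $\wedge^2T$ is $s$, so $[Tx,Ty]\le s[x,y]$.

By (1), the Minkowski functional of $\Lambda_p^\circ K$ at $x$ is a fixed multiple of the $p$-th power mean of $[x,y]$ over $y\in K$. Power means are monotone for either sign of $p$, and $\Lambda_p^\circ$ fixes the unit ball. Hence the Minkowski functional of $\Lambda_p^\circ E_s$ at $Tx$ is at most $s|x|$. That is,
$$s^{-1}E_s\subset\Lambda_p^\circ E_s,\tag{16}$$
also for $p=\infty$.

On the cap of radius $1/s$ about $e_1$ we have $\rho_{E_s}\ge s/\sqrt2$. Thus $\|\rho_{E_s}\|_r\ge c_{n,r}\,s^{1-d/r}$ for $r>0$. By (16),
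$$\|\rho_{E_s}\|_\alpha\|\rho_{\Lambda_p^\circ E_s}\|_\beta\ge c\,s^{1-d/\alpha-d/\beta}.$$
This tends to infinity with $s$ when $\frac1\alpha+\frac1\beta<\frac1d$, which proves the optimality claims in (a) and (b).

Finally, (16) gives $|E_s||\Lambda_p^\circ E_s|\ge\omega_n^2s^{2-n}$. The function $\mu_{E_s}=\rho_{E_s}^n/s$ is the density of the direction of a uniform point of $E_s$. Equivalently, it is the density of $Tv/|Tv|$ for $v$ uniform on the sphere. Since $\rho_{E_s}(Tv/|Tv|)=|Tv|\ge s|v_1|$,
$$D_1(E_s)\ge(n-1)\log s+n\int_{S^{n-1}}\log|v_1|\,dv,$$
and the last integral is finite. Letting $s\to\infty$ shows that no coefficient larger than $\frac{n-2}{n-1}$ is possible in (8). ∎

**What is not settled.** I do not know whether $A$ can always be replaced by $n(n-1)$ for non-integer $p<\sqrt n-n$. For $p<0$, I have not classified the extremizers when $\max(\alpha,\beta)=A$. Neither question affects the range $p\ge1$ of [11] or the symmetric case $\alpha=\beta=2(n-1)$.
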